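\documentclass[aps,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Poles of the $\zeta$-function of the singular oscillator from a convergent heat-kernel trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Falomir, Pisani and Wipf on the poles and residues of the $\zeta$-function of the self-adjoint extensions (SAE) of $-d^2/dx^2+gx^{-2}+x^2$ on the half-line. One Gaussian solution of the heat equation yields the heat-kernel trace of every SAE as a convergent series of powers of $t$, from which the poles are read off. No eigenvalue equation, contour integral or asymptotic expansion is needed. The proof covers the range $-1/4<g<3/4$.
\end{abstract}

\maketitle

\section{Introduction}

The one-loop divergences of a quantum field in an external background are encoded in the $\zeta$-function and the heat-kernel trace of its fluctuation operator \cite{Dowker,Hawking}. For a second order elliptic operator with smooth coefficients and local boundary conditions on a compact manifold, the poles of the $\zeta$-function are confined to integer and half-integer points \cite{Gilkey}.

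Singular coefficients can change this picture. Falomir, Pisani and Wipf \cite{FPW} considered the potential
\begin{equation}
 V(x)=\frac{g}{x^2}+x^2,\qquad g=\nu^2-\frac14,
\end{equation}
on $\mathbf R^+$, with $0\le g<3/4$. They proved that the $\zeta$-function of a SAE has, besides a pole at $s=1$, simple poles at $s=-N\nu-2n$, with $N\ge1$ and $n\ge0$, and they computed the residues. Their proof determines the closure of the Hamiltonian, derives a transcendental equation for the spectrum from Kummer functions, writes the $\zeta$-function as a contour integral, and expands the integrand with Stirling's series.

Later work has extended the result in two directions. The contour method is now a general theory \cite{FPS1,FPS2}, which rests on growth estimates for a characteristic function and takes its asymptotic expansion as input. Falomir and Pisani \cite{FP} (see also the review \cite{FPrev}) treated more general potentials through Krein's resolvent formula. They expand the resolvent for large spectral parameter and then invert the Laplace transform of the resulting asymptotic series. In both approaches one has to produce an expansion to all orders and carry its remainders through an integral transform.

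\bigskip

For the singular oscillator this work can be avoided. The function appearing in Krein's formula is exactly the Laplace transform of a multiple $k(t)$ of $(\sinh 2t)^{\nu-1}$. One can therefore invert an identity instead of an asymptotic series, and obtain
\begin{equation}\label{intro}
 \Tr e^{-tH_{(\beta)}}=\frac{e^{2\nu t}}{2\sinh 2t}
 +t\sum_{N=1}^\infty\frac{\beta^N}{N}\,k^{*N}(t),
\end{equation}
where $\beta$ labels the SAE and $k^{*N}$ is the $N$-fold convolution. Since $k(t)$ is $t^{\nu-1}$ times an even analytic function, the $N$-th term contains only the powers $t^{N\nu+2n}$. This accounts for the whole pole structure. The complete statement is the Theorem in Section \ref{poles}.

Several ingredients are borrowed. The use of Krein's formula for this problem comes from \cite{FP}, and Sections \ref{adjoint} and \ref{sae} are a variant of the boundary analysis given there, using the substitution of \cite{NZ} that makes the origin a regular endpoint. Heat kernels of SAE were constructed by convolution in time by Mooers \cite{Mooers} and Vertman \cite{Vertman} for conical and edge singularities, and propagators of point interactions were obtained in a similar way in \cite{GS}. Our Gaussian is the generating function of the Laguerre functions, and the Laplace integral for a quotient of $\Gamma$-functions is classical \cite{TE,Fields}. We have not found in the literature eq.\ (\ref{intro}), the convergence of the resulting power series, or this derivation of the poles.

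No result of \cite{FPW} or \cite{FP} is assumed. Apart from elementary analysis and operator theory, the proof uses three textbook facts, each stated where it is needed: Weyl's limit point criterion, the completeness of the Laguerre functions, and the uniqueness of the Laplace transform.

\bigskip

Sections \ref{adjoint} and \ref{sae} describe the adjoint of the Hamiltonian and its SAE. We compute the resolvent in Section \ref{resolvent} and the heat-kernel trace in Section \ref{heat}, and we deduce the poles in Section \ref{poles}. Section \ref{particular} treats some special cases, and Section \ref{conclusions} contains the conclusions. The Appendix matches our coefficients with those of \cite{FPW}.

\section{The Hamiltonian and its adjoint}\label{adjoint}

Throughout we take $0<\nu<1$ and set
\begin{equation}
 \kappa=\frac{1+\nu}{2},\qquad c=\frac{2\,\Gamma(1-\nu)}{\Gamma(\nu)} .
\end{equation}
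The range studied in \cite{FPW} is $1/2\le\nu<1$. Scalar products are antilinear in the first argument.

Let $H=-d^2/dx^2+V(x)$ on $\mathcal C_0^\infty(\mathbf R^+)$. Its adjoint $H^\dagger$ is given by the same expression, acting on all $\phi\in\mathbf L_2(\mathbf R^+)$ with $\phi'$ locally absolutely continuous and $-\phi''+V\phi\in\mathbf L_2(\mathbf R^+)$. Since $V$ is bounded below near infinity, Weyl's criterion shows that this endpoint is in the limit point case. That is, the Wronskian of any two functions in $\mathcal D(H^\dagger)$ tends to zero as $x\to\infty$ \cite{RS,Teschl}.

For $\phi\in\mathcal D(H^\dagger)$ put $u=x^{\nu-1/2}\phi$. Then
\begin{equation}
 (x^{1-2\nu}u')'=x^{1/2-\nu}\,(x^2\phi-H^\dagger\phi).
\end{equation}
On $(0,1)$ the right hand side is a product of two square-integrable functions, so $x^{1-2\nu}u'$ has a limit at the origin. Hence $u'=O(x^{2\nu-1})$ is integrable there, and $u$ has a limit too. We may thus define
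\begin{equation}
 A[\phi]=\lim_{x\to0^+}u(x),\qquad
 B[\phi]=-\frac1c\lim_{x\to0^+}x^{1-2\nu}u'(x).
\end{equation}
If $v=x^{\nu-1/2}\chi$, then $\phi^*\chi'-\phi'^*\chi=x^{1-2\nu}(u^*v'-u'^*v)$. Integration by parts therefore gives, for $\phi,\chi\in\mathcal D(H^\dagger)$,
\begin{equation}\label{green}
 (H^\dagger\phi,\chi)-(\phi,H^\dagger\chi)
 =c\,\big(A[\phi]^*B[\chi]-B[\phi]^*A[\chi]\big).
\end{equation}

\section{Self-adjoint extensions of $H$}\label{sae}

The SAE of $H$ are the restrictions of $H^\dagger$ to those subspaces which equal their own annihilator under the form (\ref{green}). The map $(A,B)$ is onto $\mathbf C^2$, as one sees by cutting off the functions $x^{1/2\pm\nu}$ away from the origin. So these subspaces are the preimages of the lines of $\mathbf C^2$ on which $A^*B$ is real. The SAE are thus the operators $H_{(\beta)}$ with boundary condition
\begin{equation}\label{bc}
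 B[\phi]=\beta\,A[\phi],\qquad\beta\in\mathbf R,
\end{equation}
together with $H_{(-\infty)}$, defined by $A[\phi]=0$. When $A[\phi]\neq0$, eq.\ (\ref{bc}) reads
\begin{equation}
 \frac{\phi'(x)}{\phi(x)}=\frac{1/2-\nu}{x}
 +2\nu\,\frac{\Gamma(-\nu)}{\Gamma(\nu)}\,\beta\,x^{2\nu-1}+o(x^{2\nu-1}),
\end{equation}
so $\beta$ is the same parameter as in \cite{FPW}.

For $\mu>-1$, the Laguerre functions $x^{1/2+\mu}e^{-x^2/2}L_m^\mu(x^2)$, $m\ge0$, form an orthogonal basis of $\mathbf L_2(\mathbf R^+)$ and solve
\begin{equation}\label{laguerre}
 -y''+\left[(\mu^2-1/4)\,x^{-2}+x^2\right]y=(4m+2+2\mu)\,y
\end{equation}
(see \cite{Szego}, eq.\ (5.1.2) and Theorem 5.7.1). They satisfy $B=0$ for $\mu=-\nu$, and $A=0$ for $\mu=\nu$. Therefore $H_{(0)}$ and $H_{(-\infty)}$ have compact resolvent, with eigenvalues $4(m+1-\kappa)$ and $4(m+\kappa)$ respectively. In particular, writing $\theta_\beta(t)=\Tr e^{-tH_{(\beta)}}$,
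\begin{equation}\label{theta0}
 \theta_0(t)=\frac{e^{2\nu t}}{2\sinh2t}.
\end{equation}
The ground state of $H_{(0)}$ is $e_0=x^{1/2-\nu}e^{-x^2/2}$, with energy $2-2\nu$ and $A[e_0]=1$.

\section{The resolvent}\label{resolvent}

For $t>0$ and $z>0$ define
\begin{equation}\label{kR}
 k(t)=\frac{4}{\Gamma(\nu)}\,(2\sinh2t)^{\nu-1},\qquad
 R(z)=\int_0^\infty e^{-zt}\,k(t)\,dt .
\end{equation}
The function $R$ is positive and decreases to zero. Consider the Gaussian
\begin{equation}
 G_t(x)=k(t)\,x^{1/2-\nu}\exp\left(-\tfrac12x^2\coth2t\right).
\end{equation}
Direct differentiation gives $\partial_tG_t=G_t''-VG_t$. The integral $\int_0^\infty x^{1-2\nu}e^{-px^2}dx=\frac12\Gamma(1-\nu)\,p^{\nu-1}$, with
\[
 p=\frac{\coth2t+\coth2t'}{2}=\frac{\sinh2(t+t')}{2\sinh2t\,\sinh2t'}
 \qquad\text{and}\qquad
 p=\frac{\coth2t+1}{2}=\frac{e^{2t}}{2\sinh2t},
\]
gives
\begin{equation}\label{products}
 (G_t,G_{t'})=c\,k(t+t'),\qquad (G_t,e_0)=c\,e^{-(2-2\nu)t}.
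\end{equation}

Now put $\phi_z=\int_0^\infty e^{-zt}G_t\,dt$. For $x$ in a compact subset of $(0,\infty)$, $G_t$ and its derivatives are bounded and vanish as $t\to0$. We may therefore differentiate under the integral and integrate by parts in $t$, to get $-\phi_z''+V\phi_z=-z\phi_z$. By (\ref{products}) and the positivity of $G_t$,
\begin{equation}\label{norm}
 \|\phi_z\|^2=c\int_0^\infty t\,e^{-zt}k(t)\,dt=-c\,R'(z),\qquad
 (\phi_z,e_0)=\frac{c}{z+2-2\nu}.
\end{equation}
So $\phi_z\in\mathrm{Ker}(H^\dagger+z)$, and $A[\phi_z]=R(z)$ by dominated convergence. For $\chi\in\mathcal D(H_{(0)})$, eq.\ (\ref{green}) becomes
\begin{equation}\label{reproduce}
 \big(\phi_z,(H_{(0)}+z)\chi\big)=c\,B[\phi_z]^*A[\chi].
\end{equation}
Taking $\chi=e_0$ and using (\ref{norm}), we find $B[\phi_z]=1$.

Fix $\beta\in\mathbf R$, and from now on let $z$ be so large that $|\beta|R(z)<1$. Given $f\in\mathbf L_2(\mathbf R^+)$ and a constant $\gamma$, the function $\psi=(H_{(0)}+z)^{-1}f+\gamma\phi_z$ solves $(H^\dagger+z)\psi=f$. By (\ref{reproduce}), its boundary values are
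\[
 A[\psi]=c^{-1}(\phi_z,f)+\gamma R(z),\qquad B[\psi]=\gamma ,
\]
and exactly one $\gamma$ satisfies (\ref{bc}). Hence the self-adjoint operator $H_{(\beta)}+z$ is onto, and so invertible, with
\begin{equation}\label{krein}
 (H_{(\beta)}+z)^{-1}=(H_{(0)}+z)^{-1}
 +\frac{\beta}{1-\beta R(z)}\,\frac{(\phi_z,\,\cdot\,)\,\phi_z}{c}.
\end{equation}
This is Krein's formula. The right hand side is compact and exists for all large $z$, so the spectrum of $H_{(\beta)}$ is bounded below and consists of eigenvalues $\lambda_m\to\infty$. By (\ref{norm}), the rank-one term has trace
\begin{equation}\label{T}
 T(z)=\frac{-\beta R'(z)}{1-\beta R(z)}=-\sum_{N=1}^\infty\frac{\beta^N}{N}\,\frac{d}{dz}R(z)^N .
\end{equation}

\section{The heat-kernel trace}\label{heat}

\subsection{The exact formula}

Let $(f_1*f_2)(t)=\int_0^tf_1(t-t')f_2(t')\,dt'$. The Laplace transform of $k^{*N}$ is $R^N$, so (\ref{T}) says that $T$ is the Laplace transform of
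\begin{equation}
 F(t)=t\sum_{N=1}^\infty\frac{\beta^N}{N}\,k^{*N}(t).
\end{equation}
The sum and the integral may be exchanged because $k>0$ and the series (\ref{T}) also converges with $|\beta|$ in place of $\beta$.

The resolvents are not of trace class, so we take the difference of two of them:
\begin{equation}\label{difference}
 \Tr\left\{(H_{(\beta)}+z)^{-1}-(H_{(\beta)}+z+1)^{-1}\right\}
 =\sum_m\left(\frac1{\lambda_m+z}-\frac1{\lambda_m+z+1}\right)
 =\int_0^\infty e^{-zt}(1-e^{-t})\,\theta_\beta(t)\,dt .
\end{equation}
All terms are positive. This trace is finite for $\beta=0$, and by (\ref{krein}) its value for general $\beta$ exceeds that for $\beta=0$ by $T(z)-T(z+1)$. In particular $\theta_\beta(t)$ is finite for arbitrarily small $t$, and hence finite and continuous for all $t>0$. Moreover, for all large $z$,
\begin{equation}
 \int_0^\infty e^{-zt}(1-e^{-t})\left[\theta_\beta(t)-\theta_0(t)-F(t)\right]dt=0 .
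\end{equation}
A function whose Laplace transform converges absolutely and vanishes for all large $z$ is zero almost everywhere \cite{Widder}. Thus $\theta_\beta=\theta_0+F$ almost everywhere, which is eq.\ (\ref{intro}).

\subsection{The power series}

Let $\Phi_p(t)=t^{p-1}/\Gamma(p)$ for $p>0$. Euler's beta integral gives $\Phi_p*\Phi_q=\Phi_{p+q}$. Introduce the Taylor coefficients
\begin{equation}\label{h}
 \left(\frac{\sinh2t}{2t}\right)^{\nu-1}=\sum_{n=0}^\infty h_n\,t^{2n},\qquad|t|<\frac\pi2,
\end{equation}
and define $b_n(\kappa,N)$ by the identity of formal power series
\begin{equation}\label{b}
 \sum_{n=0}^\infty b_n(\kappa,N)\,w^n
 =\left(\sum_{n=0}^\infty\frac{\Gamma(\nu+2n)}{\Gamma(\nu)}\,h_n\,w^n\right)^{N}.
\end{equation}
Then $k=4^\nu\sum_nb_n(\kappa,1)\,\Phi_{\nu+2n}$ on $(0,\pi/2)$, and convolving term by term,
\begin{equation}\label{kN}
 k^{*N}=4^{N\nu}\sum_{n=0}^\infty b_n(\kappa,N)\,\Phi_{N\nu+2n}.
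\end{equation}
To justify this, fix $\tau<\pi/2$ and let $M=\sum_n|h_n|\tau^{2n}$. On $(0,\tau]$, the series of absolute values for $k$ is bounded by $4^\nu M\Phi_\nu$. Its $N$-fold convolution is therefore bounded by $(4^\nu M)^N\Phi_{N\nu}$. This allows the rearrangement and bounds the series of absolute values in (\ref{kN}).

Since $\sum_N(4^\nu M|\beta|\tau^\nu)^N/\Gamma(N\nu)<\infty$, the resulting double series for $F$ converges absolutely and uniformly on $(0,\tau]$. Its sum is continuous, as are $\theta_\beta$ and $\theta_0$. Hence, for every $0<t<\pi/2$,
\begin{equation}\label{series}
 \Tr e^{-tH_{(\beta)}}=\frac{e^{2\nu t}}{2\sinh2t}
 +\sum_{N=1}^\infty\sum_{n=0}^\infty a_{N,n}\,t^{N\nu+2n},
 \qquad
 a_{N,n}=\frac{(4^\nu\beta)^N\,b_n(\kappa,N)}{N\,\Gamma(N\nu+2n)} .
\end{equation}

\section{Pole structure of the $\zeta$-function}\label{poles}

Let $\zeta_\beta(s)=\sum_m\lambda_m^{-s}$, where a zero eigenvalue, if present, is omitted. The finitely many negative eigenvalues contribute an entire function for any choice of branch, so we may omit them as well. Let $\theta_\beta^+(t)$ be the sum of $e^{-t\lambda_m}$ over the positive eigenvalues. It decays exponentially as $t\to\infty$, and it is $O(1/t)$ as $t\to0$ by (\ref{series}). So the series for $\zeta_\beta$ converges absolutely for $\Re(s)>1$, where
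\begin{equation}
 \Gamma(s)\,\zeta_\beta(s)=\int_0^\infty t^{s-1}\,\theta_\beta^+(t)\,dt .
\end{equation}

The integral over $[1,\infty)$ is an entire function $E(s)$. The function
\[
 \theta_0(t)-\frac1{4t}-\sum_{\lambda_m\le0}e^{-t\lambda_m}=\sum_{j=0}^\infty d_j\,t^j
\]
is holomorphic for $|t|<\pi/2$. As $1<\pi/2$, both $\sum|d_j|$ and $\sum|a_{N,n}|$ are finite, and we may integrate over $(0,1]$ term by term:
\begin{equation}\label{zeta}
 \zeta_\beta(s)=\frac1{\Gamma(s)}\left[\frac1{4(s-1)}+\sum_{j=0}^\infty\frac{d_j}{s+j}
 +\sum_{N=1}^\infty\sum_{n=0}^\infty\frac{a_{N,n}}{s+N\nu+2n}+E(s)\right].
\end{equation}
The points $-j$ and $-N\nu-2n$ have no finite accumulation point, and the series converge locally uniformly away from them. Thus (\ref{zeta}) continues $\zeta_\beta$ meromorphically to the whole plane, with simple poles only.

The zeroes of $1/\Gamma(s)$ cancel the poles at $s=-j$. The pair $(N,n)$ contributes the residue $a_{N,n}/\Gamma(-p)$ at $s=-p$, where $p=N\nu+2n$. Finally,
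\[
 \frac{1}{\Gamma(p)\,\Gamma(-p)}=-\frac{p\,\sin(\pi p)}{\pi},\qquad
 \sin(\pi p)=\sin(\pi N\nu)=(-1)^N\sin(2\pi N\kappa).
\]
We have proved the main result of \cite{FPW}, in the following stronger form.

\bigskip

\noindent{\bf Theorem.} {\it Let $-1/4<g<3/4$, $\kappa=(1+\sqrt{g+1/4})/2$ and $\beta\in\mathbf R$. Then $H_{(\beta)}$ is bounded below and has discrete spectrum, and $\zeta_\beta(s)$ extends to a meromorphic function on $\mathbf C$ whose poles are all simple. There is a pole at $s=1$ with residue $1/4$. Every other pole lies at a point
\begin{equation}\label{positions}
 s=-N(2\kappa-1)-2n,\qquad N=1,2,\dots,\quad n=0,1,\dots
\end{equation}
The residue at such a point is the sum, over the finitely many pairs $(N,n)$ which represent it, of
\begin{equation}\label{residues}
 \frac{(-1)^N}{\pi}\,C_{N,n}(\kappa,\beta)\,\sin(2\pi N\kappa),
 \qquad
 C_{N,n}(\kappa,\beta)=-\left(4^{2\kappa-1}\beta\right)^N\left(2\kappa-1+\frac{2n}{N}\right)b_n(\kappa,N).
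\end{equation}
Moreover, for $0<t<\pi/2$ the heat-kernel trace equals the absolutely convergent series (\ref{series}).}

\bigskip

The remaining extension, $\beta=-\infty$, is treated in Section \ref{particular}. The Appendix checks that the $b_n(\kappa,N)$ are the coefficients denoted in the same way in \cite{FPW}.

One can also see that the poles are really present. The function in (\ref{h}) equals $\prod_{j\ge1}\left(1+4t^2/\pi^2j^2\right)^{-(1-\nu)}$, so $(-1)^nh_n>0$, and then $(-1)^nb_n(\kappa,N)>0$ by (\ref{b}). If $\kappa$ is irrational, distinct pairs give distinct irrational points and $\sin(2\pi N\kappa)\neq0$. In that case every point (\ref{positions}) is a pole for each real $\beta\neq0$, with residue proportional to $\beta^N$.

\section{Particular cases}\label{particular}

\subsection{The extensions $\beta=0$ and $\beta=-\infty$}

The eigenvalues found in Section \ref{sae} give
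\begin{equation}
 \zeta_0(s)=4^{-s}\zeta(s,1-\kappa),\qquad\zeta_{-\infty}(s)=4^{-s}\zeta(s,\kappa),
\end{equation}
in terms of the Hurwitz function. In both cases the only pole is at $s=1$, with residue $1/4$. For $g\ge3/4$ the operator $H$ is essentially self-adjoint \cite{RS}, and (\ref{laguerre}) with $\mu=\nu$ again gives $4^{-s}\zeta(s,\kappa)$.

\subsection{The oscillator with Robin boundary conditions}

For $g=0$ we have $\nu=1/2$ and $c=2$, and (\ref{bc}) is the condition $\phi'(0)+2\beta\phi(0)=0$. The terms with even $N$ in (\ref{residues}) vanish, so the poles other than $s=1$ lie among $-1/2,-3/2,\dots$ The first two residues are\footnote{The worked example in Section VIII B of the arXiv version of \cite{FPW} prints these two values with the opposite sign. The general residue formula of that paper agrees with (\ref{residues}) and gives the signs shown here.}
\begin{equation}
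 \mathrm{Res}\,\zeta_\beta\big|_{s=-1/2}=-\frac\beta\pi,\qquad
 \mathrm{Res}\,\zeta_\beta\big|_{s=-3/2}=\frac{4\beta^3}{\pi}.
\end{equation}
The first corresponds to the term $2\beta\sqrt{t/\pi}$ in (\ref{series}), which is the usual Robin contribution to the heat-kernel trace \cite{Gilkey}.

\section{Conclusions}\label{conclusions}

The pole structure of $\zeta_\beta$ follows from a single elementary function, $k(t)\propto(\sinh2t)^{\nu-1}$. The index $N$ counts convolution factors, which explains the dependence on $\beta^N$ and the exponent $N\nu$. The step $2n$ comes from the evenness of $\sinh2t/2t$, and the sine in the residues comes from the reflection formula for $\Gamma$.

Because the series for the heat-kernel trace converges, its Mellin transform can be taken term by term, with no remainder to estimate. The argument does depend on the exact Gaussian solution, so for general potentials the methods of \cite{FP,FPS1,FPS2} are still needed.

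\appendix

\section{The coefficients $b_n(\kappa,N)$}

This Appendix serves only to compare notations. The substitution $y=e^{-4t}$ turns (\ref{kR}) into a beta integral,
\begin{equation}
 R(z)=\frac1{\Gamma(\nu)}\int_0^1y^{z/4-\kappa}(1-y)^{\nu-1}\,dy
 =\frac{\Gamma(1-\kappa+z/4)}{\Gamma(\kappa+z/4)} .
\end{equation}
Watson's lemma \cite{Olver} states that the large-$z$ expansion of a Laplace transform is obtained by transforming the small-$t$ expansion term by term, $\Phi_p\mapsto z^{-p}$. Applied to (\ref{kN}), it gives
\begin{equation}
 \left[\frac{\Gamma(1-\kappa+z/4)}{\Gamma(\kappa+z/4)}\right]^N
 \sim\left(\frac z4\right)^{-N(2\kappa-1)}\sum_{n=0}^\infty b_n(\kappa,N)\,z^{-2n},\qquad z\to+\infty .
\end{equation}
With $z=-\lambda$, this is the expansion that defines $b_n(\kappa,N)$ in \cite{FPW}. Asymptotic coefficients are unique, so the two definitions agree. For example, $h_0=1$ and $h_1=\frac23(\nu-1)$ give
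\begin{equation}
 b_0(\kappa,N)=1,\qquad
 b_1(\kappa,N)=\tfrac23N\nu(\nu^2-1)=\tfrac83N\kappa\,(1-3\kappa+2\kappa^2).
\end{equation}

\end{document}
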